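\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\one}{\mathbf 1}

\title{Unique ergodicity and the Smoluchowski--Kramers approximation for stochastic wave equations in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the damped wave equation on $\R^d$ with a non-convex potential, driven by a weak Gaussian noise that is homogeneous and colored in space. The potential may have many wells, but it must have a unique, non-degenerate global minimum. We prove that for every mass there is exactly one invariant measure, and that solutions driven by the same noise synchronize at a rate that is uniform over bounded masses. As the mass $\mu$ vanishes, the stationary solution converges to that of the stochastic heat equation with an error of exact order $\sqrt\mu$. The small mass, long time and infinite volume limits commute. The results cover the $\phi^4$ model with a non-zero external field in dimension $d\le 3$, and Lipschitz non-linearities in every dimension. The main step is to show, through an isoperimetric inequality, that the ground state is exponentially stable in a weighted energy norm which allows arbitrarily large perturbations far from the origin.
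\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic damped wave equation on the whole space
\begin{equation}\label{wave}
\mu\,\partial_t^2u=\Delta u-\partial_tu-V'(u)+\e\,\partial_tW^Q,\qquad x\in\R^d,
\end{equation}
together with the parabolic equation obtained for $\mu=0$,
\begin{equation}\label{heat}
\partial_tu=\Delta u-V'(u)+\e\,\partial_tW^Q .
\end{equation}
The noise is white in time, smooth in space and statistically invariant under translations. The example to keep in mind is
\begin{equation}\label{phi4}
V(s)=\tfrac14(s^2-1)^2-hs,\qquad h\neq0,\qquad d\le3 .
\end{equation}
Equation \eqref{wave} describes an infinitely extended elastic medium of density $\mu$, with friction, which is randomly stirred everywhere. Its total energy is infinite. Since the noise is colored and the friction is not, there is in general no detailed balance and no formula for the stationary states.

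The replacement of \eqref{wave} by \eqref{heat} for small $\mu$ is the Smoluchowski--Kramers approximation. On bounded domains and bounded time intervals it was justified by Cerrai and Freidlin \cite{CF}; see \cite{BL} for rates. Cerrai and Glatt-Holtz \cite{CGH} asked when it also describes the stationary states. They proved the convergence of invariant measures on bounded domains, for Lipschitz non-linearities in any dimension and for cubic growth when $d=1$. Nguyen \cite{Ng} treated subquadratic growth for $d=2,3$, with mixing rates uniform in the small mass, and Cerrai and Xie \cite{CX} treated state dependent friction. For fixed mass, exponential mixing in finite volume is proved in \cite{Ma,LL}.

The arguments of \cite{CGH,Ng} rest on a Wasserstein contraction in the spirit of \cite{HM}. They use that there are finitely many unstable directions, and that the whole solution returns to a small ball with positive probability. Both facts are lost in infinite volume, where phase transitions become possible. Invariant measures for parabolic equations can still be constructed by compactness \cite{EH,AT}, and they are unique for strictly dissipative drifts \cite{DZ}. Uniqueness was recently proved for the parabolic $\Phi^4$ dynamics at high temperature \cite{BDW,DHYZ}. For reversible wave dynamics, Barashkov, Di Ges\`u and Laarne \cite{BDL} obtained $L^2$ relaxation rates, some of them uniform in the volume. These concern initial laws having a density with respect to the Gibbs measure, and the authors point out the problem of general initial laws in infinite volume. We do not know of an earlier uniqueness theorem for \eqref{wave} with several wells and homogeneous colored noise.

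\medskip

We prove such a theorem at weak noise. Suppose that $V$ has a unique global minimum, which is non-degenerate, and fix any $\bar\mu>0$. If $\e>0$ is small, then for every $\mu\in[0,\bar\mu]$ there is exactly one invariant measure $\nu_\mu$. It is the law of a stationary solution $U_\mu$ that attracts every other solution, including those that start in a metastable well. Moreover,
\[
c\,\e^4\mu\le\E\int_{\R^d}e^{-|x|}\,|U_\mu(t,x)-U_0(t,x)|^2dx\le C\mu .
\]
As consequences, the Smoluchowski--Kramers approximation is uniform in time, and the invariant measures on large tori converge to $\nu_\mu$ uniformly in the mass. The noise covariance only needs to be non-zero. For \eqref{phi4} and small $h$, the deterministic equation has two stable constant states, so that uniqueness is an effect of the noise.

The mechanism is nucleation and growth, as for the low temperature Ising model in a field \cite{MOS}. The difficulty is that \eqref{wave} has, in general, neither a comparison principle nor a reversible measure. A droplet of the ground state must be shown to grow into surroundings about which nothing is known. To do so we localize the energy with the weight $e^{-|x|/R}$. The localized energy $K$ and dissipation $D$ satisfy
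\[
K'+\tfrac12D\le CR^{-2}K ,
\]
a flux estimate that is familiar from the theory of extended dissipative systems \cite{GS}. Our main observation is that, when $K$ is small, $D\ge cR^{-1}K$ on time average. Indeed, no equilibrium other than the ground state is close to the ground state on a large ball. Hence a definite amount of energy is dissipated near every point of the boundary of the droplet, and the size of this boundary is bounded below by the Cheeger inequality for the weight. For large $R$, the gain $R^{-1}$ beats the loss $R^{-2}$. In one dimension, invasion without a maximum principle was proved by Gallay and Joly \cite{GJ} and Risler \cite{Ri}, who use energies in moving frames.

The remaining steps adapt known tools: a block comparison with oriented percolation \cite{Du}, time dependent weights as in \cite{HL}, and a counting argument for greedy paths as in \cite{CGGK}. They show that every path in space-time spends most of its time where the dynamics is contracting. Our method does not cover wells of equal depth, where several phases are expected for $d\ge2$. Nor does it cover strong noise, or the singular models of \cite{BDL}.

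\bigskip

{\em Organization of the paper:} Section \ref{s2} contains the hypotheses, and Section \ref{s3} contains pathwise estimates that are uniform in the mass. In Section \ref{s4} we state the main result and reduce it to two theorems. These are proved in Section \ref{s5} by means of three lemmas, whose proofs occupy Sections \ref{s6}, \ref{s7} and \ref{s8}. Appendix \ref{app} contains the rigidity property of equilibria mentioned above.

\section{Assumptions and notations}\label{s2}

\begin{Hypothesis}\label{H1}
We have $W^Q(t)=q*W(t)$, where $W(t)$, $t\in\R$, is a cylindrical Wiener process on $L^2(\R^d)$ and $q\in C_c^\infty(\R^d)$ is not identically zero.
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
The potential $V$ belongs to $C^2(\R)$ and has the following properties.
\begin{enumerate}
\item It attains its infimum at exactly one point $s_*$, and $m:=V''(s_*)>0$.
\item Let $r=\max(d,3)$. There is $\la\in[1,r/(r-2)]$ such that $c|s|^{\la-1}\le V''(s)\le C|s|^{\la-1}$ for all large $|s|$, with $c,C>0$.
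\end{enumerate}
\end{Hypothesis}

\begin{Remark}{\em
The first condition is generic. If $V$ satisfies the second one, then $V(s)-hs$ satisfies both for almost every $h$. Indeed, the minimizer is unique wherever the concave function $h\mapsto\min_s(V(s)-hs)$ is differentiable, and it can be degenerate only if $h$ is a critical value of $V'$. In example \eqref{phi4} every $h\ne0$ is allowed.}
\end{Remark}

After a translation we assume that $s_*=0$ and $V(0)=0$. Put $P(s)=s^2+|s|^{\la+1}$ and fix $s_0\in(0,1]$ such that $V''\ge m/2$ on $[-s_0,s_0]$. Then
\begin{equation}\label{V}
cP\le V\le CP,\qquad -C\le V''(s)\le C(1+|s|^{\la-1}),\qquad sV'(s)\ge cP(s)-C\one_{\{|s|\ge s_0\}} .
\end{equation}

We fix $\bar\mu>0$ and always take $\mu\in[0,\bar\mu]$ and $\e\in(0,1]$. For $\mu=0$, equation \eqref{wave} means \eqref{heat}, and the velocity is dropped from the state. Constants never depend on $\mu$, and they depend on $\e$ only if a subscript says so.

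For points of $\R^d$, $|x|$ is the $\ell^1$ norm. Gradients and balls are Euclidean. For $j\in\Z^d$, let $\square_j$ be the unit cube centered at $j$; recall that $H^1(\square_j)\subset L^{2r/(r-2)}(\square_j)$. For $R\ge1$ we introduce the probability density $\ph_R(x)=(2R)^{-d}e^{-|x|/R}$ and, for a state $\bu=(u,y)$, the localized energies
\[
\En_j(\bu)=\int\ph_R(x-j)\big(\mu y^2+|\nabla u|^2+P(u)\big)dx .
\]
Note that $|\nabla\ph_R|=\sqrt d\,\ph_R/R$ and $\En_j\le e^{|j-k|/R}\En_k$. The phase space $\Hh$ is the set of $(u,y)\in H^1_{loc}\times L^2_{loc}$ such that $\int\ph_R(y^2+|\nabla u|^2+u^2)<\infty$ for every $R$. Distances are measured by
\[
\|\bu\|_\mu^2=\int e^{-|x|}\big(\mu y^2+|\nabla u|^2+u^2\big)dx,\qquad |u|_H^2=\int e^{-|x|}u^2dx .
\]
Finally, $\Pi_1(u,y)=u$, and $\rho$ is the Wasserstein distance of order one associated with $|\cdot|_H$.

\section{Preliminary results on equations \eqref{wave} and \eqref{heat}}\label{s3}

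We work pathwise on an interval $[0,T]$, replacing $\e W^Q$ by a path $g$ that vanishes for $t\le0$. Let $z$ solve $\mu z_t+z=g$, with $z=0$ for $t\le0$, and set
\[
G(x)=\sum_{|\alpha|\le2}\ \sup_{s<t\le T}\frac{|\partial_x^\alpha g(t,x)-\partial_x^\alpha g(s,x)|}{|t-s|^{1/3}\wedge1}+\sqrt\mu\,|z_t(T,x)| ,
\]
where the last term is absent if $\mu=0$. Since $z$ is an average of time translates of $g$, it satisfies the same H\"older bounds. We assume that $G$ grows subexponentially and define
\[
X_j=\int\ph_R(x-j)(G^2+G^{12})dx,\qquad Y_j=\sum_{k\in\Z^d}e^{-|k-j|/(12R)}\sup_{\square_k}G .
\]
Thus $Y_j=Y_j(g)$ is a seminorm and $X_j\le C(Y_j^2+Y_j^{12})$.

When $g=\e W^Q$, the field
\begin{equation}\label{ou}
g(t)-z(t)=\mu z_t(t)=\e\int_0^te^{-(t-s)/\mu}dW^Q(s)
\end{equation}
has the law of $\e\sigma W^Q(1)$ for some $\sigma^2\le\mu/2$. By the theorems of Kolmogorov and Fernique, $\e^{-1}\sup_{\square_k}G$ then has Gaussian tails, uniformly in $k$, in $\mu$ and in bounded $T$.

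We say that $u$ solves \eqref{wave} if $v=u-z$ solves
\begin{equation}\label{v}
\mu v_{tt}+v_t=\Delta(v+z)-V'(v+z) ,
\end{equation}
and we write $\bu=(u,u_t)$. Global well-posedness in $\Hh$ is standard, given the a priori bound of Lemma \ref{apriori} below. For $\mu>0$, the map $u\mapsto V'(u)$ is locally Lipschitz from $H^1$ to $L^2$ on cubes, and finite speed of propagation reduces the problem to compactly supported data and $g$. The solution depends continuously on the data in $H^1_{loc}\times L^2_{loc}$. For $\mu=0$, the bound $V''\ge-C$ gives convergence of the solutions with truncated data, uniqueness, and continuous dependence in $|\cdot|_H$. In both cases $v_t$ and $V'(u)$ belong to $L^2(0,T;L^2(\ph_R))$ for all $R$, which justifies the energy identities below.

\begin{Lemma}\label{apriori}
There is $R_0$ such that the following holds for $R\ge R_0$, with constants independent of $T$. If $\En_j^*=\sup_{t\le T}\En_j(u(t),v_t(t))$, then
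\begin{equation}\label{diss}
\En_j(\bu(T))\le C\big(e^{-cT}\En_j(\bu(0))+1+X_j\big),\qquad \En_j^*\le C\big(\En_j(\bu(0))+1+X_j\big),
\end{equation}
and $\int_0^T\!\int\ph_R(x-j)\,v_t^2\le C(1+T)(\En_j(\bu(0))+1+X_j)$.
\end{Lemma}

\begin{proof}
Take $j=0$, $\ph=\ph_R$ and $X=X_0$. In this proof, constants depend on $R$ only when indicated. For later use, we allow an additional force $f$ on the right of \eqref{v}.

The function $z$ is unbounded in space, and $z_t$ is unbounded as $\mu\to0$. We therefore regularize $z$ on a time scale that depends on the point. Let $\tau(x)=(RG(x))^{-3}$, and let $\tilde z(t,x)$ be the average of $z(\cdot,x)$ over $[t-\tau(x),t]$, with $\tilde z=0$ where $G=0$. Then
\[
|\tilde z|\le G,\qquad|z-\tilde z|\le\min(G,1/R),\qquad|\tilde z_t|\le R^2G^3 .
\]
Put $\tilde v=v+\tilde z$ and
\[
K=\int\ph\Big(\frac\mu2v_t^2+\frac12|\nabla v|^2+V(\tilde v)\Big),\quad D=\int\ph v_t^2,\quad J=\int\ph\Big(\mu vv_t+\frac{v^2}2\Big),\quad b=\int\ph\one_{\{|v|\ge s_0\}} .
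\]
By \eqref{V}, the quantities $K+X$, $\En_0(v,v_t)+X$ and $\En_0(u,v_t)+X$ are comparable. At the times $0$ and $T$ they are also comparable to $\En_0(\bu)+X$. Moreover $|J|\le C(K+X)$. We have
\[
K'=-D-\int v_t\nabla v\cdot\nabla\ph+\int\ph v_t\big(\Delta z+f+V'(\tilde v)-V'(v+z)\big)+\int\ph V'(\tilde v)\tilde z_t .
\]
Since $\la\le3$, we have $2\la-2\le\la+1$ and $3(\la+1)\le12$. Hence
\[
|V'(\tilde v)-V'(v+z)|^2\le C\big(G^2+R^{-2}V(\tilde v)\big),\qquad|V'(\tilde v)\tilde z_t|\le R^{-2}V(\tilde v)+C_R(G^2+G^{12}),
\]
and Young's inequality gives
\begin{equation}\label{K}
K'+\tfrac12D\le CR^{-2}K+C\int\ph f^2+C_RX .
\end{equation}
Now let $f=0$. Then
\[
J'=\mu D-\int\ph|\nabla v|^2-\int v\nabla v\cdot\nabla\ph+\int\ph v\big(\Delta z-V'(v+z)\big).
\]
By \eqref{V}, $vV'(v+z)\ge cP(v)-C\one_{\{|v|\ge s_0\}}-CP(z)$. So, for large $R$,
\begin{equation}\label{J}
J'+cK\le C(D+b+X).
\end{equation}
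Choose $\sigma>0$ small and then $R_0$ large. For $R\ge R_0$, the function $\widehat K=K+\sigma J$ satisfies
\begin{equation}\label{L}
|\widehat K-K|\le\tfrac12(K+X),\qquad \widehat K'\le-c\widehat K+Cb+C_RX .
\end{equation}
As $b\le1$, this gives \eqref{diss}. The last assertion follows by integrating \eqref{K}.
\end{proof}

For $g=\e W^Q$, we iterate \eqref{diss} over intervals of a fixed large length and obtain
\begin{equation}\label{mom}
\En_j(\bu(t))\le Ce^{-ct}\En_j(\bu(0))+\xi_{j,t} .
\end{equation}
Here $\xi_{j,t}$ depends only on the noise, and each of its moments is bounded uniformly in $j,t,\mu,\e$.

Next we compare two solutions $u$ and $u'$ on $[0,T]$. Let $a=\int_0^1V''(u'+s(u-u'))ds$ and
\[
e_k=\sup_{t\le T}\big(\|u\|_{H^1(\square_k)}^2+\|u'\|_{H^1(\square_k)}^2\big),\qquad\alpha_k=\sup_{t\le T}\|a-m\|_{L^r(\square_k)}^2 .
\]
For every $\sigma>0$ we have $|V''(s)-m|\le\sigma+C_\sigma|s|^{2/(r-2)}$. The Sobolev inequality therefore gives
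\begin{equation}\label{alpha}
\alpha_k\le C(1+e_k)^2,\qquad\alpha_k\to0\ \text{ as }e_k\to0,\qquad\alpha_k\le C\ \text{ if }\la=1 .
\end{equation}
For a family $N=(N_k)_{k\in\Z^d}$ of non-negative numbers we write $[N]_j=\sup_ke^{-\kappa|k-j|}N_k$, where $\kappa$ is given by the next lemma.

\begin{Lemma}\label{diff}
There are $\kappa\in(0,1/2)$ and $\alpha_*,c,C>0$ such that, for all $T\ge1$, the inequality
\begin{equation}\label{step}
[N(T)]_j\le C\sup_{i\in\Z^d}e^{A_i-\kappa|i-j|}\big(e^{-cT}[N(0)]_i+[S]_i\big)
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item The solutions have the same mass and the same path $g$. Here $\Lambda\subset\Z^d$ is any finite set, $w=u-u'$, and
\[
N_k=\int_{\square_k}\big(\mu w_t^2+|\nabla w|^2+w^2\big),\qquad A_k=CT\alpha_k\one_{\{k\in\Lambda\}},\qquad S_k=T(1+e_k)^3\one_{\{k\notin\Lambda\}} .
\]
\item The solution $u=v+z$ has mass $\mu$, and $u'=v'+g'$ has mass zero and path $g'$. Here $\zeta=z-g'$, $N_k=\int_{\square_k}(u-u')^2$, $A_k=CT\one_{\{\alpha_k>\alpha_*\}}$, and
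\begin{multline*}
S_k=\int e^{-\kappa|x-k|}\Big[\int_0^T\big(\mu v_t^2+\mu (v'_t)^2+|\Delta\zeta|^2+|a|\zeta^2\big)dt\\
+\mu^2v_t(0)^2+\mu^2v_t(T)^2+\zeta(T)^2\Big]dx .
\end{multline*}
\end{enumerate}
In the second case, if $u(0)=u'(0)$, then for every $T>0$
\begin{equation}\label{finite}
|u(T)-u'(T)|_H^2\le Ce^{CT}S_0 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\psi(t,x)=\exp(-2\kappa(1+t/T)|x-j|)$ and $B_j=\max_i(A_i-2\kappa|i-j|)\ge0$. It suffices to prove
\begin{equation}\label{step2}
N_j(T)\le Ce^{B_j}\big(e^{-cT}[N(0)]_j+[S]_j\big).
\end{equation}
Indeed, $[\,\cdot\,]_j\le e^{\kappa|i-j|}[\,\cdot\,]_i$, so \eqref{step2} bounds $N_j(T)$ by the right side of \eqref{step}. That side changes at most by a factor $e^{\kappa|j-k|}$ when $j$ is replaced by $k$, so it also bounds $[N(T)]_j$.

{\em Case 1.} We have $\mu w_{tt}+w_t=\Delta w-mw+h$, with $h=(m-a)w$. Fix $\sigma>0$ with $\sigma\bar\mu\le1/2$. The density
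\[
\mathfrak n=\tfrac12\big(\mu w_t^2+|\nabla w|^2+mw^2\big)+\sigma\big(\mu ww_t+\tfrac12w^2\big)
\]
is pointwise comparable to $\mu w_t^2+|\nabla w|^2+w^2$. If $\kappa$ is small, then
\begin{align*}
\frac d{dt}\int\psi\mathfrak n&=\int\psi_t\mathfrak n-\int\psi\big((1-\sigma\mu)w_t^2+\sigma|\nabla w|^2+\sigma mw^2\big)+\int(w_t+\sigma w)(\psi h-\nabla w\cdot\nabla\psi)\\
&\le-\int\Big(c+\frac{2\kappa}T|x-j|\Big)\psi\mathfrak n+C\int\psi h^2 .
\end{align*}
The H\"older and Sobolev inequalities give $\int_{\square_k}h^2\le C\alpha_k\|w\|^2_{H^1(\square_k)}\le C(1+e_k)^3$. We use the first bound for $k\in\Lambda$ and the second for $k\notin\Lambda$. This yields
\[
\frac d{dt}\int\psi\mathfrak n\le\Big(\frac{B_j+\kappa d}T-c\Big)\int\psi\mathfrak n+\frac CT[S]_j ,
\]
and \eqref{step2} follows from the Gronwall lemma.

{\em Case 2.} Now put $w=v-v'$, so that $u-u'=w+\zeta$ and $\mu v_{tt}+w_t=\Delta(w+\zeta)-a(w+\zeta)$. Let $\mathfrak n=w^2/2+\mu v_tw$ and $\hat{\mathfrak n}=\mathfrak n+\mu^2v_t^2$. Then $w^2/4\le\hat{\mathfrak n}\le w^2+2\mu^2v_t^2$, and
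\[
\frac d{dt}\int\psi\mathfrak n=\int\psi_t\mathfrak n+\int\psi\big(\mu v_tw_t-|\nabla w|^2+w\Delta\zeta-a(w+\zeta)w\big)-\int w\nabla w\cdot\nabla\psi .
\]
Observe that
\[
-a(w+\zeta)w\le-\tfrac m2w^2+\tfrac32(m-a)_+w^2+\tfrac12|a|\zeta^2 .
\]
If $\alpha_*$ is small, then on cubes with $\alpha_k\le\alpha_*$ the middle term is absorbed by means of the Sobolev inequality. On the other cubes it is at most $C\hat{\mathfrak n}$, because $V''\ge-C$. Thus, for small $\kappa$,
\[
\frac d{dt}\int\psi\mathfrak n\le\Big(\frac{B_j+\kappa d}T-c\Big)\int\psi\hat{\mathfrak n}+C\int e^{-\kappa|x-j|}\big(\mu v_t^2+\mu(v'_t)^2+|\Delta\zeta|^2+|a|\zeta^2\big).
\]
Since $B_j\le CT$, we may replace $\hat{\mathfrak n}$ by $\mathfrak n$ on the right. At time $0$ we have $\mathfrak n\le(u-u')^2+\mu^2v_t^2$, and at time $T$ we have $(u-u')^2\le8\hat{\mathfrak n}+2\zeta^2$. The Gronwall lemma gives \eqref{step2}. The same computation with $\psi=e^{-2\kappa|x|}$, using only $(m-a)_+\le C$, gives \eqref{finite}.
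\end{proof}

Suppose that $g=g'=\e W^Q$ in the second case, and that $R\ge1/\kappa$. Lemma \ref{apriori}, formula \eqref{ou} and the bound $a^2\le C(1+P(u)+P(u'))$ show that
\begin{equation}\label{Smom}
\|S_k\|_{L^2(\Omega)}\le C_T\,\mu\,\big\|1+\En_k(\bu(0))+\En_k(\bu'(0))\big\|_{L^2(\Omega)},
\end{equation}
where $C_T$ is bounded for bounded $T$.

\section{The main result}\label{s4}

Let $\beta=1$ if $\la=1$, and $\beta=1/24$ if $\la>1$.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}, and fix $\bar\mu>0$. There are $R\ge1$ and $\e_0>0$ such that the following holds for all $\e\in(0,\e_0]$ and $\mu\in[0,\bar\mu]$.
\begin{enumerate}
\item Equation \eqref{wave} has exactly one invariant probability measure $\nu_\mu$ on $\Hh$. It is the law of a stationary solution $\bU_\mu=(U_\mu,\partial_tU_\mu)$, which is a function of the past increments of the noise and commutes with spatial translations. It is concentrated near the global minimum of $V$, in the sense that $\E\,\En_0(\bU_\mu(t))\le C\e^2$.
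\item Let $B\ge2$ and $t\ge C\log B$. Outside an event of probability at most $C_\e\exp(-c_\e t^\beta)$, every solution with $\En_0(\bu(0))\le B$ satisfies
\[
\|\bu(t)-\bU_\mu(t)\|_\mu\le Ce^{-ct}.
\]
\item For all $t$,
\[
c\,\e^4\mu\le\E\,|U_\mu(t)-U_0(t)|_H^2\le C\mu .
\]
In particular, $\rho(\Pi_1\nu_\mu,\nu_0)\le C\sqrt\mu$.
\end{enumerate}
\end{Theorem}

Uniqueness holds among all invariant measures on $\Hh$, with no assumption of translation invariance or of finite moments. The theorem rests on the next two results, which are proved in Section \ref{s5} for suitable $R$ and $\e_0$.

\begin{Theorem}\label{sync}
Let $\e\le\e_0$, $B\ge2$ and $t\ge C\log B$. Outside an event of probability at most $C_\e\exp(-c_\e t^\beta)$, any two solutions of \eqref{wave} with $\En_0(\bu(0)),\En_0(\bu'(0))\le B$ satisfy $\|\bu(t)-\bu'(t)\|_\mu\le Ce^{-ct}$.
\end{Theorem}

\begin{Theorem}\label{stat}
Let $\e\le\e_0$. Let $\bU_\mu$ and $U_0$ be stationary solutions of \eqref{wave} and \eqref{heat}, defined for all $t\in\R$ and driven by the same noise. Then $\E\,\En_0(\bU_\mu(0))\le C\e^2$ and $\E|U_\mu(0)-U_0(0)|_H^2\le C\mu$.
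\end{Theorem}

Note that, by \eqref{mom}, all moments of $\En_j$ under an invariant measure are bounded uniformly in $j$, $\mu$ and $\e$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bu^s$ be the solution that starts from zero at time $s$. By \eqref{mom}, the energy $\En_0(\bu^{s'}(s))$ has bounded expectation for $s'\le s$. Apply Theorem \ref{sync} on $[s,t]$ with $B=e^{c(t-s)}$. For large $t-s$ we obtain
\begin{equation}\label{pull}
\Pp\big(\|\bu^s(t)-\bu^{s'}(t)\|_\mu>Ce^{-c(t-s)}\big)\le C_\e\exp(-c_\e(t-s)^\beta).
\end{equation}
By the Borel--Cantelli lemma, $\bu^{t-n}(t)$ has an almost sure limit $\bU_\mu(t)$ as $n\to\infty$. By \eqref{pull}, this is also the limit in probability of $\bu^s(t)$ as $s\to-\infty$. Fatou's lemma and \eqref{mom} give $\sup_j\E\,\En_j(\bU_\mu(t))<\infty$, so that $\bU_\mu(t)\in\Hh$ almost surely. Continuous dependence on the data shows that $\bU_\mu$ is a solution. By construction it is stationary, depends only on the past noise and commutes with translations. Its law $\nu_\mu$ is therefore invariant.

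Part 2 follows from Theorem \ref{sync} with $\bu'=\bU_\mu$ and with $B$ replaced by $\max(B,e^{ct})$. If $\bu(0)$ is independent of the noise and is distributed according to any invariant measure, then part 2 gives $\|\bu(t)-\bU_\mu(t)\|_\mu\to0$ in probability. That measure is thus $\nu_\mu$. The upper bounds in parts 1 and 3 are Theorem \ref{stat}.

For the lower bound, fix $\chi\in C_c^\infty(\R^d)$ such that $\langle W^Q,\chi\rangle$ is not zero. In $L^2(\Omega)$, the moment bounds give
\[
\|\langle U_0(h)-U_0(0),\chi\rangle\|\ge c\e\sqrt h-Ch,\qquad\|\langle U_\mu(h)-U_\mu(0),\chi\rangle\|\le Ch/\sqrt\mu .
\]
Take $h=\sigma\e^2\mu$ with $\sigma$ small. The two norms then differ by at least $c\e^2\sqrt\mu$. By joint stationarity, their difference is at most $C(\E|U_\mu(0)-U_0(0)|_H^2)^{1/2}$.
\end{proof}

\begin{Corollary}
Let $\e\in(0,\e_0]$.
\begin{enumerate}
\item Fix $(u^0,y^0)\in\Hh$, and let $u_\mu$ be the solution with mass $\mu$ and these data. Then
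\[
\lim_{\mu\to0}\ \sup_{t\ge0}\ \E|u_\mu(t)-u_0(t)|_H=0 .
\]
\item Let $\nu_{\mu,L}$ be any invariant measure of \eqref{wave} on the torus $(\R/L\Z)^d$, regarded as a measure on periodic elements of $\Hh$. Then
\[
\lim_{L\to\infty}\ \sup_{\mu\in[0,\bar\mu]}\rho(\Pi_1\nu_{\mu,L},\Pi_1\nu_\mu)=0 .
\]
Hence $\Pi_1\nu_{\mu,L}\to\nu_0$ as $\mu\to0$ and $L\to\infty$, at any relative speed.
\end{enumerate}
\end{Corollary}

\begin{proof}
1. On a bounded time interval, use \eqref{finite} and \eqref{Smom}. For large times, compare $u_\mu$ with $U_\mu$ and $u_0$ with $U_0$, and use Theorem \ref{main} together with \eqref{mom}.

2. Realize the white noise on the torus as the periodic extension of $W$ from the centered cube of side $L$. The colored noises then agree on the cube of side $L-C$. Estimate \eqref{mom} also holds for the periodic noise, uniformly in large $L$, and it bounds the moments of $\nu_{\mu,L}$. It suffices to consider sequences $L_n\to\infty$ and $\mu_n\to\mu_\infty$. Let $u^n$ be the stationary periodic solution. Let $\hat u^n$ be the solution with the same data and the noise $W^Q$, with mass $\mu_n$ if $\mu_\infty>0$ and with mass zero if $\mu_\infty=0$. For fixed $t$ we have $\E|u^n(t)-\hat u^n(t)|_H\to0$. In the first case this follows from finite speed of propagation. In the second it follows from \eqref{finite}, since $\E S_0\le C_t\mu_n+o(1)$. We now apply parts 2 and 3 of Theorem \ref{main}, and let first $n$ and then $t$ tend to infinity.
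\end{proof}

\section{Proof of Theorems \ref{sync} and \ref{stat}}\label{s5}

We need two deterministic facts. The first is the stability of the ground state, proved in Section \ref{s6}. It says that the additive constant in \eqref{diss} disappears when the localized energy is small.

\begin{Lemma}\label{stab}
For every sufficiently large $R$ there are $\eta_0,c,C>0$, independent of $T$, such that $\En_j(\bu(0))+X_j\le\eta_0$ implies
\begin{equation}\label{small}
\En_j(\bu(T))\le C\big(e^{-cT}\En_j(\bu(0))+X_j\big),\qquad\En_j^*\le C\big(\En_j(\bu(0))+X_j\big).
\end{equation}
\end{Lemma}

The second, proved in Section \ref{s7}, says that a single control creates a droplet from all states of bounded energy.

\begin{Lemma}\label{nucl}
Let $R$ be sufficiently large and let $B,\eta>0$. For every sufficiently large $T$ there are $\delta',\Gamma>0$ with the following property. For each $\mu$ there is $h$, with $\|h\|_{L^2([0,T]\times\R^d)}\le\Gamma$, such that
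\[
\En_0(\bu(0))\le B\quad\text{and}\quad Y_0\Big(g-\int_0^\cdot q*h(s)\,ds\Big)\le\delta'\qquad\Longrightarrow\qquad\En_0(\bu(T))\le\eta .
\]
\end{Lemma}

\subsection{Comparison with oriented percolation}

We choose the parameters in the following order; none of them depends on $\e$ or $\mu$. Fix $R\ge12/\kappa$ so large that Lemmas \ref{apriori}, \ref{stab} and \ref{nucl} apply. Let $C_\kappa=\sum_ke^{-\kappa|k|}$ and $\vartheta=e^{-4}/C_\kappa$. Fix $T\ge1$ so large that the factors $Ce^{-cT}$ in \eqref{diss}, \eqref{step} and \eqref{small} are at most $\vartheta$. By \eqref{small} and \eqref{alpha}, we can fix $\eta\le\eta_0/2$ with the following property. If two solutions both satisfy $\En_j(\bu(0))\le\eta$ and $X_j\le\eta$, then
\begin{equation}\label{Asmall}
A_j\le1\ \text{ in case 1 of Lemma \ref{diff}},\qquad A_j=0\ \text{ in case 2}.
\end{equation}
Finally, fix $\delta>0$ such that $Y_j\le\delta$ implies $X_j\le\eta$ and makes the term $CX_j$ in \eqref{small} at most $e^{-4}\eta$.

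On the time slab $[nT,(n+1)T]$ we use the path $g=\e(W^Q(nT+\cdot)-W^Q(nT))$. We write $Y_{j,n}$, $e_{j,n}$, $A_{j,n}$, $S_{j,n}$ for the corresponding quantities, and $\En_{j,n}=\En_j(\bu(nT))$. By \eqref{diss},
\begin{equation}\label{rec}
\En_{j,n+1}\le e^{-4}\En_{j,n}+C_0(1+Y_{j,n}^{12}).
\end{equation}

A site $(j,n)\in\Z^d\times\Z$ is {\em open} if $Y_{j,n}\le\delta$, and {\em closed} otherwise. It is {\em calm} for a solution if it is open and $\En_{j,n}\le\eta$. Let $\mathbf e=(1,0,\dots,0)$. A {\em backward path} moves from $(j,n)$ to $(j,n-1)$ or to $(j+\mathbf e,n-1)$, and it is open if all its sites are open. If $(j,n)$ is calm, then \eqref{small} gives $\En_{j,n+1}\le2e^{-4}\eta$, so that both $\En_{j,n+1}$ and $\En_{j-\mathbf e,n+1}$ are at most $\eta$. By induction,
\begin{equation}\label{calm}
\text{a site joined to a calm site by an open backward path is calm.}
\end{equation}
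A site is a {\em defect} if no infinite open backward path starts from it.

Let $B_0=1+C_0\sum_{i\ge1}e^{-4(i-1)}(1+e^i)$. Apply Lemma \ref{nucl} with $B_0$, $\eta$ and a time horizon $\ell T$, where $\ell$ is a large integer. We call $(j,n)$ a {\em seed} if the following two conditions hold:
\begin{itemize}
\item the noise on $[(n-\ell)T,nT]$, recentered at $j$, satisfies the condition in Lemma \ref{nucl};
\item $Y_{j,n-\ell-i}\le e^{i/12}$ for all $i\ge1$.
\end{itemize}
By \eqref{rec} and Lemma \ref{nucl}, for a solution defined from time $n_0T$ on, with $n_0\le n-\ell$,
\begin{equation}\label{seed}
(j,n)\text{ is a seed and }e^{-4(n-\ell-n_0)}\En_{j,n_0}\le1\quad\Longrightarrow\quad\En_{j,n}\le\eta .
\end{equation}
Open sites, defects and seeds depend only on the noise and on $\mu$.

Fix a final time index $n_*$. A {\em chain} with $l$ steps is any sequence $\gamma=(\gamma_0,\dots,\gamma_l)$ in $\Z^d$ with $\gamma_0=0$. Its sites are $(\gamma_k,n_*-k)$ for $1\le k\le l$. We write $\sum_\gamma$ for the sum over these sites, and we put $|\gamma|=\sum_k|\gamma_k-\gamma_{k-1}|$. Let
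\[
Z_{j,n}=\sum_{i\ge0}e^{-i/3}Y_{j,n-i} .
\]
The following lemma is proved in Section \ref{s8}.

\begin{Lemma}\label{perc}
Given $b_0>0$, the following holds for all sufficiently small $\e$.
\begin{enumerate}
\item For every finite set $F$ of sites and every $y>0$, $\ \Pp(Z\ge y\text{ on }F)\le\exp((C-y/\e)\#F)$.
\item For every $y>0$, with probability at least $1-Ce^{-y}$, all chains satisfy $\sum_\gamma Z^{24}\le C\e^{24}(l+|\gamma|+y^{24})$.
\item A given site is a defect with probability at most $Ce^{-c/\e}$. For every chain with $l$ steps, $\E\exp(b_0\sum_\gamma\one_{\rm defect})\le2^l$.
\item The probability that a given site is not a defect, and is not joined to a seed by an open backward path of at most $n$ steps, is at most $C_\e e^{-c_\e n}$.
\end{enumerate}
\end{Lemma}

Put $\Sigma(\gamma)=\sum_\gamma A-\kappa|\gamma|$, and let $\mathcal C_l$ be the set of chains with $l$ steps. Iterating \eqref{step} over $n$ slabs gives
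\begin{equation}\label{iter}
[N(n_*T)]_0\le\vartheta^n\sup_{\gamma\in\mathcal C_n}e^{\Sigma(\gamma)}[N((n_*-n)T)]_{\gamma_n}+C\sum_{l=1}^n\vartheta^{l}\sup_{\gamma\in\mathcal C_l}e^{\Sigma(\gamma)}[S_{\cdot,n_*-l}]_{\gamma_l} .
\end{equation}

\subsection{Proof of Theorem \ref{sync}}

Let $n>\ell$, and first consider two solutions with $\En_{0,0}\le e^n$. Then $\En_{k,0}\le e^{n+|k|/R}$ for all $k$. We use case 1 of Lemma \ref{diff}, with $n_*=3n$ and $\Lambda=\{|k|\le n\}$. By \eqref{rec} and \eqref{diss}, for $2n\le n'<3n$ and for both solutions,
\begin{equation}\label{ebound}
e_{k,n'}+\En_{k,n'}\le C(1+Z_{k,n'})^{12}+Ce^{|k|/R-7n} .
\end{equation}
By \eqref{alpha}, there is then a constant $C_1$ such that $A_{k,n'}\le C_1(1+Z_{k,n'}^{24})$ for all $k$. When $\la=1$ the term $Z^{24}$ is not needed, here or below. Let $\Omega_n$ be the event on which the following three properties hold.
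\begin{itemize}
\item[(a)] Each site of $\Lambda\times[2n,3n)$ that is not a defect is joined to a seed by an open backward path of at most $n-\ell$ steps.
\item[(b)] Each chain satisfies $C_1\sum_\gamma(\one_{\rm defect}+Z^{24})\le2l+\kappa|\gamma|/2+\kappa n/8$.
\item[(c)] $Z_{k,n'}\le n+|k|$ for all $k\in\Z^d$ and $2n\le n'<3n$.
\end{itemize}
By parts 4 and 1 of Lemma \ref{perc}, properties (a) and (c) fail with probability at most $C_\e e^{-c_\e n}$. For (b), choose $b_1\ge2$ such that $\sum_ke^{-b_1\kappa|k|/4}\le2$, and use part 3 with $b_0=b_1C_1$. A union bound shows that $C_1\sum_\gamma\one_{\rm defect}$ exceeds $l+\kappa|\gamma|/4+\kappa n/16$ for some chain with probability at most
\[
\sum_{l\ge1}(4e^{-b_1})^le^{-b_1\kappa n/16}\le Ce^{-cn}.
\]
If $\e$ is small, part 2 with $y=n^{1/24}$ shows that $C_1\sum_\gamma Z^{24}$ stays below the same threshold, outside an event of probability $Ce^{-n^{1/24}}$. Hence $\Pp(\Omega_n^c)\le C_\e\exp(-c_\e n^\beta)$.

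We now work on $\Omega_n$. The seeds $(k,n')$ in (a) have $|k|\le2n$ and $n'-\ell\ge n$, so \eqref{seed} applies to them with $n_0=0$. By \eqref{calm}, every site of $\Lambda\times[2n,3n)$ that is not a defect is calm for both solutions. By \eqref{Asmall}, $A\le1$ at these sites, while $A=0$ outside $\Lambda$. So (b) gives, for chains with $l\le n$,
\[
\Sigma(\gamma)\le3l-\kappa|\gamma|/2+\kappa n/8 .
\]
Next, \eqref{ebound}, (c) and $3/R\le\kappa/4$ give $S_{k,n'}\le Cn^{36}e^{\kappa|k|/4}\one_{\{|k|>n\}}$, and similarly $N_k(2nT)\le Cn^{12}e^{\kappa|k|/4}$. Therefore
\[
[S_{\cdot,n'}]_i\le Cn^{36}e^{\kappa|i|/2-\kappa n/4},\qquad[N(2nT)]_i\le Cn^{12}e^{\kappa|i|/2}.
\]
Since $|\gamma_l|\le|\gamma|$ and $\vartheta\le e^{-4}$, we conclude from \eqref{iter} that
\[
\|\bu(3nT)-\bu'(3nT)\|_\mu^2\le C[N(3nT)]_0\le Cn^{36}e^{\kappa n/8}\big(e^{-n}+e^{-\kappa n/4}\big)\le Ce^{-cn}.
\]

For general $t$, write $t=t_0+3nT$ with $0\le t_0<3T$, and start the grid of slabs at $t_0$. By \eqref{mom}, all solutions with $\En_0(\bu(0))\le B$ satisfy $\En_0(\bu(t_0))\le e^n$ outside an event of probability $CBe^{-n}$. This is at most $Ce^{-n/2}$ when $t\ge C\log B$. \qed

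\subsection{Proof of Theorem \ref{stat}}

For a stationary solution, the moment bounds give $e^{4n_0}\En_{j,n_0}\to0$ almost surely as $n_0\to-\infty$. Thus \eqref{seed} applies to every seed. By part 4 of Lemma \ref{perc} and \eqref{calm}, almost surely every site that is not a defect is calm. Using \eqref{small} when $(0,0)$ is not a defect, we obtain
\[
\E\,\En_{0,1}\le e^{-4}\,\E\,\En_{0,0}+C\,\E X_0+C\,\Pp\big((0,0)\text{ is a defect}\big)^{1/2}\le e^{-4}\,\E\,\En_{0,0}+C\e^2 .
\]
The first assertion follows by stationarity.

The function $G$ for mass zero is at most the one for mass $\mu$. So a site that is not a defect for mass $\mu$ is not a defect for mass zero, and it is calm for both $\bU_\mu$ and $U_0$. In case 2 of Lemma \ref{diff} we therefore have $A\le C\one_{\rm defect}$, by \eqref{Asmall}. If $\e$ is small, part 3 of Lemma \ref{perc} gives
\[
\sum_{\gamma\in\mathcal C_l}\|e^{\Sigma(\gamma)}\|_{L^2(\Omega)}\le(\sqrt2\,C_\kappa)^l .
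\]
By \eqref{Smom}, the $L^2(\Omega)$ norm of $[S_{\cdot,n}]_i$ is at most $C\mu$, and that of $[N(nT)]_i$ is at most $C$. In \eqref{iter} we take $n_*=0$, bound the suprema by sums and apply the Cauchy--Schwarz inequality. This gives
\[
\E|U_\mu(0)-U_0(0)|_H^2\le C\,\E[N(0)]_0\le C(\sqrt2e^{-4})^n+C\mu\sum_{l\ge1}(\sqrt2e^{-4})^l .
\]
Letting $n\to\infty$ completes the proof. \qed

\section{Proof of Lemma \ref{stab}}\label{s6}

We use the notation of the proof of Lemma \ref{apriori}, with $f=0$ and $R\ge2R_0$. Again, constants depend on $R$ only when indicated. We write $\ph\{\cdot\}$ for the measure with density $\ph$. Let $I=[t,t+1]\subset[0,T]$, $\theta(s)=\sin^2(\pi(s-t))$ and $\mathcal D=\int_ID$.

\smallskip
{\em Step 1. The energy is controlled by the dissipation and by $b$.} Multiply \eqref{J} by $\theta$ and integrate over $I$. We have $\int_I\theta J'=\int_I\int\ph\,(\theta-\mu\theta')vv_t$ and $|\theta-\mu\theta'|\le C\sqrt\theta$. By Young's inequality,
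\begin{equation}\label{avg}
\int_I\theta K\le C\Big(\mathcal D+X+\int_I\theta b\Big).
\end{equation}
This also holds for $R=R_0$.

\smallskip
{\em Step 2. Energy is dissipated at the boundary of a droplet.} Let $\chi$ and $\omega_0$ be given by Lemma \ref{liou}, and set
\[
F(s,\cdot)=\chi*\min(v(s)^2,1),\qquad\Xi=\ph_{R_0}*\Big(\int_Iv_t^2\,ds+G^2+G^{12}\Big).
\]
We claim that for each $\omega\in(0,\omega_0]$ there is $c_\omega>0$ such that, for $s\in I$ and $x\in\R^d$,
\begin{equation}\label{gap}
\omega\le F(s,x)\le2\omega\quad\Longrightarrow\quad\Xi(x)\ge c_\omega .
\end{equation}
Suppose not. After translations, there are solutions $v_n$ of \eqref{v} on $I=[0,1]$, with masses $\mu_n\le\bar\mu$, such that $F_n(s_n,0)\in[\omega,2\omega]$ and $\Xi_n(0)\to0$. By \eqref{avg} with $R=R_0$, and since $b\le1$,
\[
\sup_n\int_I\theta\int\ph_{R_0}\big(|\nabla v_n|^2+P(v_n)\big)<\infty .
\]
Choose times at which the inner integral is bounded. Along a subsequence, $v_n$ at these times converges in $L^2_{loc}$ to some $\bar v$ with $\int\ph_{R_0}(|\nabla\bar v|^2+P(\bar v))<\infty$. Since $\partial_tv_n\to0$ in $L^2(I;L^2_{loc})$, we have $v_n(s)\to\bar v$ in $L^2_{loc}$, uniformly in $s\in I$. On compact subsets of $(0,1)\times\R^d$, the functions $v_n+z_n$ are bounded in $L^{\la+1}$ and converge to $\bar v$ in $L^2$. Hence $V'(v_n+z_n)\to V'(\bar v)$ in $L^1$ on these sets. Passing to the limit in \eqref{v} gives $\Delta\bar v=V'(\bar v)$. But $\int\chi\min(\bar v^2,1)\in[\omega,2\omega]$, which contradicts Lemma \ref{liou}.

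\smallskip
{\em Step 3. The interior of a droplet contributes little to $b$.} Let $\mathcal B_x$ be the unit ball centered at $x$, and let $E_x=\mathcal B_x\cap\{|v(s)|\ge s_0\}$. Then $b(s)\le C\int\ph(x)|E_x|\,dx$. If $F(s,x)\le2\omega$, then $|E_x|\le C\omega$, and the H\"older and Sobolev inequalities give
\[
s_0^2|E_x|\le\int_{E_x}v^2\le C\omega^{2/r}\|v(s)\|^2_{H^1(\mathcal B_x)} .
\]
Therefore $b\le C\omega^{2/r}(K+X)+C\ph\{F>2\omega\}$. We fix $\omega$, independently of $R$, so small that the term containing $K$ is absorbed in \eqref{avg}. This leaves
\begin{equation}\label{avg2}
\int_I\theta K\le C\Big(\mathcal D+X+\sup_{s\in I}\ph\{F(s,\cdot)>2\omega\}\Big).
\end{equation}

\smallskip
{\em Step 4. Isoperimetry.} For bounded Lipschitz functions $\Theta$ we have the Cheeger inequality
\[
\iint|\Theta(x)-\Theta(x')|\,\ph(x)\ph(x')\,dx\,dx'\le2R\sum_{i=1}^d\int\ph\,|\partial_i\Theta| .
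\]
For $d=1$ it follows from $\int\ph|\Theta-\Theta(0)|\le R\int\ph|\Theta'|$, and in general one changes one coordinate at a time. We apply it to $\Theta=\min(1,(F(s,\cdot)/\omega-1)_+)$. Since $|\nabla F|\le C$, \eqref{gap} gives $|\nabla\Theta|\le C\,\Xi$ almost everywhere. Since $\ph_R*\ph_{R_0}\le C\ph_R$, we have $\int\ph\,\Xi\le C(\mathcal D+X)$. Thus
\[
\ph\{F>2\omega\}\ \ph\{F\le\omega\}\le CR(\mathcal D+X).
\]
Moreover $\int\ph F\le C(K+X)$, and \eqref{K} gives $\sup_IK\le CK(t)+C_RX$. Hence there is $\eta_1=\eta_1(R)>0$ such that $K(t)+X\le\eta_1$ implies $\ph\{F\le\omega\}\ge1/2$ throughout $I$. In that case \eqref{avg2} becomes
\begin{equation}\label{loj}
\int_I\theta K\le CR(\mathcal D+X).
\end{equation}

\smallskip
{\em Step 5. Conclusion.} By \eqref{K}, $K(t+1)\le CK(s)+C_RX$ for all $s\in I$. Together with \eqref{loj}, this gives $K(t+1)\le CR\,\mathcal D+C_RX$. On the other hand, \eqref{K} also gives $K(t+1)+\mathcal D/2\le e^{C/R^2}K(t)+C_RX$. Eliminating $\mathcal D$, we find
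\[
(1+c/R)\,K(t+1)\le e^{C/R^2}K(t)+C_RX\qquad\text{whenever }K(t)+X\le\eta_1 .
\]
For large $R$ we have $e^{C/R^2}<1+c/R$. If $K(0)+X$ is small enough, induction shows that the smallness condition persists and that $K(t)\le e^{-c_Rt}K(0)+C_RX$ at all integer times $t\le T$. Inequality \eqref{K} covers the intermediate times, and \eqref{small} follows. \qed

\section{Proof of Lemma \ref{nucl}}\label{s7}

The control pushes the field far into the region where $V$ is convex, waits until the initial state is forgotten, and then brings the field to the ground state.

Choose $M$ so large that $V''>0$ on $[M,\infty)$ and $V'(s)<V'(M)$ for all $s<M$. The potential $V_M(s)=V(M+s)-V(M)-V'(M)s$ satisfies Hypothesis \ref{H2}, and $sV_M'(s)\ge cP(s)$ for all $s$. For this potential and large $R$, inequalities \eqref{J} and \eqref{L} therefore hold without the term $b$.

Let $\bar u:[0,T]\to[0,M]$ be smooth, equal to $0$ near $0$ and near $T$, and equal to $M$ on $[1,T-1]$. It is a spatially constant solution for the path
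\[
\bar g(t)=\mu\bar u_t(t)+\bar u(t)+\int_0^tV'(\bar u(s))\,ds .
\]
The difference $w=u-\bar u$ solves the equation with the path $g-\bar g$ and the non-linearity $V'(\bar u+w)-V'(\bar u)$. Its state agrees with that of $u$ at the times $0$ and $T$. We decompose $w=v+z$ on $[0,T]$ with respect to the path $g-\bar g$, and write $X=X_0(g-\bar g)$.

On $[0,1]$ and $[T-1,T]$ we use \eqref{K} with the potential $V$ and the force $f=V'(w)+V'(\bar u)-V'(\bar u+w)$. We have $|f|\le C|w|$ for $|w|\le1$, and $|f|\le C|w|^{\la-1}$ for $|w|\ge1$. Hence $f^2\le CP(w)$, and $\En_0(v,v_t)+X$ grows at most by a constant factor on each of these two intervals. On $[1,T-1]$ the non-linearity is $V_M'(w)$, and we use \eqref{L} without $b$. Altogether,
\[
\En_0(\bu(T))\le C\big(e^{-cT}B+X\big),
\]
with $c$ and $C$ independent of $T$. For large $T$, there is thus $\delta'>0$ such that $Y_0(g-\bar g)\le2\delta'$ implies $\En_0(\bu(T))\le\eta$.

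It remains to approximate $\bar g$. The Fourier transform of $q$ is analytic and not identically zero, so it vanishes only on a null set. Hence $q*L^2$ is dense in every Sobolev space $H^k(\R^d)$. By approximating a wide smooth cut-off function, we find $h_0\in L^2(\R^d)$ for which
\[
\sum_ke^{-|k|/(12R)}\|1-q*h_0\|_{C^2(\square_k)}
\]
is as small as we wish. Put $h(t,x)=\bar g_t(t)h_0(x)$, so that $\bar g-\int_0^\cdot q*h=\bar g\,(1-q*h_0)$. The function $\bar g$ is Lipschitz on $[0,T]$, uniformly in $\mu$. We can therefore choose $h_0$, independently of $\mu$, so that this path has $Y_0\le\delta'$. The norm of $h$ is then bounded uniformly in $\mu$, and the triangle inequality for $Y_0$ completes the proof. \qed

\section{Proof of Lemma \ref{perc}}\label{s8}

{\em Part 1.} Let $G_{k,n}$ be the supremum over $\square_k$ of the function $G$ of the $n$-th slab. Then $\sum_FZ=\sum c_{k,n}G_{k,n}$, where $0\le c_{k,n}\le C$ and $\sum c_{k,n}\le C\#F$. Since $q$ has compact support, the variables $G_{k,n}$ split into a bounded number of families, each consisting of independent variables. By convexity and the Gaussian tails, $\log\E\exp(tG_{k,n}/\e)\le Ct$ for $t\ge0$ in a bounded interval. H\"older's inequality gives $\E\exp(\e^{-1}\sum_FZ)\le e^{C\#F}$, and part 1 follows.

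\smallskip
{\em Part 2.} Consider the sets of $p$ sites that lie on some chain with $l+|\gamma|=L$. Such a set is determined by $p$ increments in $\Z^{d+1}$ of total length at most $L$. There are therefore at most $(CL/p)^{(d+1)p}$ of them. By part 1, outside an event of probability at most $\sum_{L\ge1}\sum_{p\le L}e^{-y}L^{-3}\le Ce^{-y}$, every such set contains a site at which
\[
Z\le\e\Big(C\log\frac{eL}p+\frac{y+3\log L}p\Big).
\]
This bounds the $p$-th largest value of $Z$ on every chain with $l+|\gamma|=L$. We raise the bound to the power $24$ and sum over $p\le L$. Since $\sum_{p\le L}\log^{24}(eL/p)\le CL$, part 2 follows.

\smallskip
{\em Part 3.} This is the contour argument for oriented percolation \cite{Du}. By part 1, any $p$ given sites are all closed with probability at most $\varpi^p$, where $\varpi=e^{C-\delta/\e}$.

Let $(j,n)$ be a defect, and identify $(i_1,i_2)\in\mathbb N_0^2$ with the site $(j+i_2\mathbf e,\,n-i_1-i_2)$. Let $\mathcal O$ be the set of points reached from the origin by backward paths whose sites, except possibly the last one, are open. This set is finite and connected. Let $\tau$ be the maximum of $i_1+i_2$ on it. The outer boundary of the union of the unit squares centered at points of $\mathcal O$ is a lattice circuit through $(-\frac12,-\frac12)$, of length $L\ge2\tau+4$. Half of its edges have outer normal pointing up or to the right, and each of these edges borders a closed site of $\mathcal O$. The circuit thus determines at least $L/4$ closed sites, with times in $[n-\tau,n]$. There are at most $3^L$ circuits of length $L$. So the probability of a defect is at most $\sum_{L\ge4}(3\varpi^{1/4})^L\le Ce^{-c/\e}$.

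Now scan a chain in the order $k=1,\dots,l$. At the first defect, record its circuit and skip the next $\tau$ indices. Continue in the same way with the next defect. The recorded circuits determine closed sites in disjoint time intervals, and their total length is at least the number of defects on the chain. Summing over the recorded indices and circuits, we get
\[
\E\exp\Big(b_0\sum_\gamma\one_{\rm defect}\Big)\le\Big(1+\sum_{L\ge4}\big(3e^{b_0}\varpi^{1/4}\big)^L\Big)^l\le2^l
\]
for small $\e$.

\smallskip
{\em Part 4.} Let $g=\e W^Q$ on $[0,\ell T]$. For small $\e$, the symmetric event $\{Y_0(g)\le\delta'\}$ has probability at least $1/2$. By the Cameron--Martin formula, the first condition in the definition of a seed has probability at least $p_\e=\frac12\exp(-\Gamma^2/(2\e^2))$. The second condition is independent of the first. It fails at the index $i$ with probability at most $C\e e^{-i/12}$, so it holds for all $i$ with probability at least $1/2$.

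To test whether a site $(k,n')$ is a seed, reveal the noise in the $\ell$ slabs preceding $n'$. Then reveal earlier slabs one at a time, and stop at the first failure. Let $\Delta$ be the number of slabs revealed, so that $\Delta=\infty$ exactly for a seed. We have $\Pp(\Delta=\infty)\ge p_\e/2$ and $\Pp(\Delta=\ell+i)\le Ce^{-i/12}$. Hence there is $c_\e>0$ such that
\[
\E\big[e^{c_\e\Delta};\,\Delta<\infty\big]\le1-p_\e/4 .
\]

Starting from the given site, we reveal its slab and test the site. After a failure, let $n'$ be the earliest slab revealed so far. By a fixed rule, select a site at time $n'$ that is joined to the given site by an open backward path. Such a site exists unless the given site is a defect; if there is none, select any site at time $n'$. Test the selected site, and continue in this way. Each selection depends only on revealed slabs, and each test uses only unrevealed ones. By translation invariance, the successive values of $\Delta$ are independent and identically distributed. The number $\Delta_*$ of slabs used by the failed tests therefore satisfies
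\[
\E e^{c_\e\Delta_*}\le\sum_{i\ge0}(1-p_\e/4)^i=4/p_\e .
\]
If the given site is not a defect, it is joined to a seed by an open backward path of $\Delta_*$ steps. Part 4 follows. \qed

\appendix
\section{Rigidity of the ground state}\label{app}

The following lemma is an application of the sliding method \cite{BN}. We take $R_0$ sufficiently large, depending only on $V$, $d$ and $\bar\mu$.

\begin{Lemma}\label{liou}
There are $\omega_0>0$ and an even probability density $\chi\in C_c^\infty(\R^d)$, positive on the closed unit ball, with the following property. If
\[
\Delta v=V'(v),\qquad\int\ph_{R_0}\big(|\nabla v|^2+P(v)\big)<\infty,\qquad\int\chi\min(v^2,1)\le2\omega_0,
\]
then $v=0$.
\end{Lemma}

\begin{proof}
Choose $M_0\ge1$ such that $sV'(s)\ge cs^2$ for $|s|\ge M_0$. Put $\hat v=(v-M_0)_+$ and test the equation with $\ph_{R_0}\hat v$. This gives
\[
\int\ph_{R_0}\big(|\nabla\hat v|^2+c\,\hat v^2\big)\le\frac{\sqrt d}{R_0}\int\ph_{R_0}\,\hat v\,|\nabla\hat v| ,
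\]
so that $\hat v=0$ if $R_0$ is large. The same argument from below gives $|v|\le M_0$. By elliptic regularity, $v\in C^2$ and $|\nabla v|\le C$.

Let $\mathcal B$ be the closed ball of radius $L\ge2$ centered at the origin. Let $\psi$ minimize $\int_{\mathcal B}(|\nabla\psi|^2/2+V(\psi))$ with boundary value $M_0+1$. By truncation we may take $0\le\psi\le M_0+1$. Then $\Delta\psi=V'(\psi)$, and $\psi>0$ by the strong maximum principle. A competitor that vanishes at distance greater than one from the boundary has energy at most $CL^{d-1}$. Since $0$ is the only global minimum of $V$, we have $V\ge c$ on $[s_0,\infty)$. Hence $0<\min\psi<s_0$ for large $L$.

Suppose that $v<\min\psi$ on $\mathcal B$. The set of $x$ such that $v(x+\cdot)<\psi$ on $\mathcal B$ is then open and non-empty. It is also closed. Indeed, at a limit point the function $\psi-v(x+\cdot)$ is non-negative, is positive on $\partial\mathcal B$, and solves a linear equation with a bounded coefficient, so it is positive. The set is therefore all of $\R^d$, and $v<\min\psi<s_0$ everywhere.

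The symmetric argument applies from below. So there are $L$ and $\sigma>0$ such that $\sup_{\mathcal B}|v|<\sigma$ implies $|v|<s_0$ on $\R^d$. In that case $vV'(v)\ge mv^2/2$, and testing the equation with $\ph_{R_0}v$ gives $v=0$. Finally, take $\chi$ positive on the closed ball of radius $L+1$. Since $|\nabla v|\le C$, the assumption $\int\chi\min(v^2,1)\le2\omega_0$ implies $\sup_{\mathcal B}|v|<\sigma$ when $\omega_0$ is small.
\end{proof}

\end{document}
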